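\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Pol}{Pol}

\title{A Short Proof of the Random Restriction Theorems\\ for Tensors and Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bri\"et and Castro-Silva proved that, for every natural rank function, a tensor or polynomial map usually keeps a constant fraction of its rank when restricted to a dense random set of coordinates.
We give one short, self-contained argument for both of their theorems.
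A random coloring bounds the expected rank, and an induction of a few lines turns this into a tail bound.
Neither Talagrand's inequality nor Friedgut's junta theorem is needed.
The constants improve, and the failure probability for polynomial maps becomes exponentially small in the rank, over every field.
\end{abstract}

\section{Introduction}

Matrix rank has many inequivalent extensions to tensors and polynomials, among them slice rank, partition rank, analytic rank, geometric rank and Schmidt rank.
Suitably normalized, these have three features in common:
they are sub-additive, deleting a coordinate never raises them, and deleting a coordinate lowers them by at most one.
Bri\"et and Castro-Silva~\cite{BC} called such rank functions \emph{natural}, asking also for invariance under a change of sign in the case of polynomial maps.
Prompted by a question about decoding with shallow circuits~\cite{BBCN}, they proved two Random Restriction Theorems.
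These say that a natural rank of a tensor, or of a polynomial map, is unlikely to drop by more than a constant factor when each coordinate is kept with a fixed probability.

The two theorems have separate proofs in~\cite{BC}.
For tensors, a concentration bound for sub-additive functions is derived from Talagrand's two-point inequality~\cite{Talagrand}, following Schechtman~\cite{Schechtman}, and is then applied to one axis after another.
For polynomial maps, the expected rank is bounded by an induction on the degree with coefficients in polynomial rings.
The success probability is then boosted using the Margulis--Russo formula and Friedgut's junta theorem~\cite{Friedgut}.
We know of no other proofs that cover all natural rank functions, although Methawisal~\cite{Methawisal} has recently found a different argument for slice rank.

In this paper both theorems come from the same two elementary steps, which use nothing deeper than inclusion--exclusion and Markov's inequality.

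\subsection{The matrix case}

Both steps can already be seen for a matrix~$A$ of rank~$r$.
Color each row and each column independently with one of~$m$ colors, chosen uniformly.
This cuts~$A$ into~$m^2$ blocks, whose ranks add up to at least~$r$.
Each block is distributed as the submatrix obtained by keeping every row and column with probability~$1/m$.
Such a submatrix therefore has expected rank at least~$r/m^2$.

The second step passes from the mean to the tail by changing the density.
Suppose that a set function increases by an amount between~$0$ and~$1$ whenever an element is added, and that it has mean~$\mu$ at some density.
Lemma~\ref{lem:tail} shows that at twice that density, or more, the function exceeds~$\mu/2$ except with probability at most~$e^{-\mu/2}$.
So a random submatrix of density at least~$2/m$ has rank at least $r/(2m^2)$, except with probability at most $e^{-r/(2m^2)}$.
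Linear independence played no part here, which is why the argument generalizes.

\subsection{Main results and outline of the paper}

Throughout, $\F$ is an arbitrary field and $d\geq 1$ is an integer.
For a finite set~$X$, the notation $I\sim X_\sigma$ means that each element of~$X$ is placed in~$I$ independently with probability~$\sigma$.
The axioms for natural rank functions are recalled in Definitions~\ref{def:nat_tensor} and~\ref{def:nat_poly}.

\begin{definition}[Tensors and their restrictions]
Let $(\F^\infty)^{\otimes d}$ be the space of finitely supported maps $T:\N^d\to\F$, called $d$-tensors.
For $I_1,\dots,I_d\subseteq\N$, the restriction $T_{|I_{[d]}}$ is the tensor that agrees with~$T$ on the box $I_{[d]}=I_1\times\cdots\times I_d$ and vanishes elsewhere.
\end{definition}

\begin{theorem}\label{thm:tensor}
Let $\sigma\in(0,1]$ and put $\kappa=\frac12(\sigma/3)^d$.
If $\rank$ is a natural rank function on $(\F^\infty)^{\otimes d}$ and~$T$ is supported on $[n_1]\times\cdots\times[n_d]$, then
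\[
\Pr_{I_1\sim[n_1]_\sigma,\dots,I_d\sim[n_d]_\sigma}\big[\rank(T_{|I_{[d]}})\geq\kappa\rank(T)\big]\geq 1-e^{-\kappa\rank(T)}.
\]
\end{theorem}

This is \cite[Theorem~1.4]{BC}, with no constant in front of the exponential and with a larger~$\kappa$ than the one obtained there.

\begin{definition}[Polynomial maps and their restrictions]
Let $\Pol_{\leq d}(\F^n,\F^k)$ be the space of $k$-tuples of polynomials in $\F[x_1,\dots,x_n]$ of degree at most~$d$, and let $\Pol_{\leq d}(\F^\infty,\F^k)$ be the union of these spaces over~$n$.
The restriction~$\phi_{|I}$ of such a tuple~$\phi$ is obtained by substituting $x_i=0$ for all $i\notin I$.
\end{definition}

\begin{theorem}\label{thm:poly}
Let $\sigma\in(0,1]$ and put $\kappa=\frac12(\sigma/17)^d$.
If $\rank$ is a natural rank function on $\Pol_{\leq d}(\F^\infty,\F^k)$ and $\phi\in\Pol_{\leq d}(\F^n,\F^k)$, then
\[
\Pr_{I\sim[n]_\sigma}\big[\rank(\phi_{|I})\geq\kappa\rank(\phi)\big]\geq 1-e^{-\kappa\rank(\phi)}.
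\]
\end{theorem}

\begin{remark}
The original statement \cite[Theorem~1.8]{BC} is that, for some $\kappa(d,\sigma)>0$, this probability is at least $1-\eps$ once $\rank(\phi)\geq R(d,\sigma,\eps)$.
Theorem~\ref{thm:poly} gives this with any $R\geq\kappa^{-1}\ln(1/\eps)$.
In the proof of~\cite{BC}, the threshold~$R$ is exponential in~$1/\eps^2$ and~$\kappa$ is doubly exponentially small in~$d$.
\end{remark}

Section~\ref{sec:tensors} contains the tail bound and the proof of Theorem~\ref{thm:tensor}, and Section~\ref{sec:poly} contains the proof of Theorem~\ref{thm:poly}.
In Section~\ref{sec:discussion} we compare the argument with earlier work and comment on the constants.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and~$2^X$ for the family of subsets of~$X$.
Random sets listed together under~$\Pr$ are independent.
In a \emph{random coloring} of~$X$, the elements receive independent, uniformly distributed colors.
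A function $f:2^X\to\R$ is \emph{monotone and $1$-Lipschitz} if
\[
0\leq f(I\cup\{x\})-f(I)\leq 1\qquad\text{for all $I\subseteq X$ and $x\in X$.}
\]

\section{Tensors}\label{sec:tensors}

We work with the axioms of \cite[Definition~2.1]{BC}.

\begin{definition}[Natural rank]\label{def:nat_tensor}
A function $\rank:(\F^\infty)^{\otimes d}\to\R_+$ with $\rank(0)=0$ is natural if the following hold for all tensors $S,T$ and all sets $I_i\subseteq J_i\subseteq\N$, $i\in[d]$.
\begin{enumerate}
\item Sub-additivity: $\rank(S+T)\leq\rank(S)+\rank(T)$.
\item Monotonicity: $\rank(T_{|I_{[d]}})\leq\rank(T)$.
\item Lipschitz property: $\rank(T_{|J_{[d]}})\leq\rank(T_{|I_{[d]}})+\sum_{i=1}^d|J_i\setminus I_i|$.
\end{enumerate}
\end{definition}

The first axiom will control the mean of the restricted rank, and the other two will control its lower tail.

\subsection{A tail bound for monotone Lipschitz functions}

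The next lemma takes the place of both the concentration inequality \cite[Lemma~2.5]{BC} and the boosting lemma \cite[Lemma~3.4]{BC}.
It is a lower-tail relative of an inequality of Alon et al.~\cite{AGPRWWZ}, to which we return in Section~\ref{sec:discussion}.

\begin{lemma}[Tail bound]\label{lem:tail}
Let~$X$ be a finite set and let $f:2^X\to\R$ be monotone and $1$-Lipschitz.
Let $0\leq 2p\leq\sigma\leq1$ and put $\mu=\Exp_{J\sim X_p}f(J)$.
Then
\begin{equation}\label{eq:laplace}
\Exp_{I\sim X_\sigma}\,e^{-f(I)}\leq e^{-\mu}.
\end{equation}
In particular, $\Pr_{I\sim X_\sigma}[f(I)\leq t]\leq e^{t-\mu}$ for every $t\in\R$.
\end{lemma}

\begin{proof}
We prove~\eqref{eq:laplace} by induction on~$|X|$; it is an equality when~$X$ is empty.
Otherwise pick $x\in X$ and let $Y=X\setminus\{x\}$.
The functions $I\mapsto f(I)$ and $I\mapsto f(I\cup\{x\})$ on~$2^Y$ are monotone and $1$-Lipschitz.
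Call their means under~$Y_p$ respectively~$\nu$ and~$\nu+a$, so that $0\leq a\leq1$ and $\mu=\nu+pa$.
By convexity, $e^{-a}\leq 1-(1-e^{-1})a\leq 1-a/2$.
Conditioning on whether $x\in I$ and applying the induction hypothesis to the two functions, we get
\[
\Exp_{I\sim X_\sigma}\,e^{-f(I)}
\leq(1-\sigma)e^{-\nu}+\sigma e^{-\nu-a}
\leq e^{-\nu}\Big(1-\frac{\sigma a}{2}\Big)
\leq e^{-\nu}(1-pa)
\leq e^{-\mu}.
\]
The last assertion of the lemma is Markov's inequality for~$e^{-f(I)}$.
\end{proof}

\subsection{The Random Restriction Theorem}

Since Lemma~\ref{lem:tail} does not ask for sub-additivity, all~$d$ axes can be restricted at once.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Let~$X$ be the disjoint union of the axes $[n_1],\dots,[n_d]$.
A set $I\subseteq X$ is then a tuple $(I_1,\dots,I_d)$, and $I\sim X_\sigma$ means that the sets $I_i\sim[n_i]_\sigma$ are independent.
Abbreviate $T_{|I_{[d]}}$ to~$T_{|I}$ and put $f(I)=\rank(T_{|I})$.
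As $T_{|I}=(T_{|J})_{|I}$ for $I\subseteq J$, axioms~2 and~3 show that~$f$ is monotone and $1$-Lipschitz.

Let $m=\lceil2/\sigma\rceil\leq3/\sigma$ and color~$X$ randomly with colors from~$[m]$.
For $c\in[m]^d$, let $B_c\subseteq X$ consist of the elements of color~$c_i$ on the $i$th axis, for every $i\in[d]$.
Each entry of~$T$ lies in exactly one of the corresponding boxes, so
\[
T=\sum_{c\in[m]^d}T_{|B_c},\qquad\text{and hence}\qquad\rank(T)\leq\sum_{c\in[m]^d}f(B_c).
\]
Every~$B_c$ has distribution~$X_{1/m}$.
Taking expectations gives
\[
\Exp_{J\sim X_{1/m}}f(J)\geq m^{-d}\rank(T)\geq2\kappa\rank(T).
\]
Now apply Lemma~\ref{lem:tail} with $p=1/m$ and $t=\kappa\rank(T)$.
\end{proof}

\section{Polynomial maps}\label{sec:poly}

For polynomial maps the axioms are those of \cite[Definition~3.1]{BC}.

\begin{definition}[Natural rank]\label{def:nat_poly}
A function $\rank:\Pol_{\leq d}(\F^\infty,\F^k)\to\R_+$ with $\rank(0)=0$ is natural if the following hold for all maps $\phi,\psi$ and all sets $I,J\subseteq\N$.
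\begin{enumerate}
\item Symmetry: $\rank(-\phi)=\rank(\phi)$.
\item Sub-additivity: $\rank(\phi+\psi)\leq\rank(\phi)+\rank(\psi)$.
\item Monotonicity: $\rank(\phi_{|I})\leq\rank(\phi)$.
\item Lipschitz property: $\rank(\phi_{|I\cup J})\leq\rank(\phi_{|I})+|J|$.
\end{enumerate}
\end{definition}

Only one thing changes from the tensor case: a coloring now expresses~$\phi$ as a \emph{signed} sum of restrictions.
The symmetry axiom takes care of the signs.

\subsection{The bound in expectation}

\begin{lemma}[Expected rank]\label{lem:mean}
Let $\rank$ be a natural rank function and let $\phi\in\Pol_{\leq d}(\F^n,\F^k)$.
For every integer $m\geq1$,
\[
\Exp_{J\sim[n]_{1/m}}\rank(\phi_{|J})\geq(2em)^{-d}\rank(\phi).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by~$\mu$.
Color~$[n]$ randomly with colors from~$[dm]$, and for $U\subseteq[dm]$ let~$A_U$ be the set of indices whose color lies in~$U$.
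For $S\subseteq[dm]$, let~$\phi_S$ be the part of~$\phi$ formed by the monomials whose variables use exactly the colors in~$S$; the constant term is~$\phi_\emptyset$.
Then $\phi_{|A_U}=\sum_{S\subseteq U}\phi_S$ for all~$U$, and $\phi_S=0$ when $|S|>d$.
Solving for~$\phi_S$ by inclusion--exclusion gives
\begin{equation}\label{eq:signed}
\phi=\sum_{|S|\leq d}\phi_S=\sum_{|S|\leq d}\ \sum_{U\subseteq S}(-1)^{|S\setminus U|}\,\phi_{|A_U}.
\end{equation}
Each~$U$ in this sum lies in a set~$W$ of exactly~$d$ colors, which we fix independently of the coloring.
Since $A_U\subseteq A_W$ and $A_W\sim[n]_{1/m}$, monotonicity gives $\Exp\rank(\phi_{|A_U})\leq\mu$.
Applying sub-additivity and symmetry to~\eqref{eq:signed} and taking expectations, we obtain
\[
\rank(\phi)\leq\mu\sum_{s=0}^d2^s\binom{dm}{s}\leq\mu\sum_{s=0}^d(2m)^s\frac{d^s}{s!}\leq\mu\,(2m)^de^d.\qedhere
\]
\end{proof}

\subsection{The Random Restriction Theorem}

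\begin{proof}[Proof of Theorem~\ref{thm:poly}]
As $\phi_{|I}=(\phi_{|J})_{|I}$ for $I\subseteq J$, axioms~3 and~4 show that $f(I)=\rank(\phi_{|I})$ is monotone and $1$-Lipschitz on~$2^{[n]}$.
Let $m=\lceil2/\sigma\rceil$, so that $2em\leq6e/\sigma<17/\sigma$.
By Lemma~\ref{lem:mean}, the mean of~$f$ under $[n]_{1/m}$ is at least $2\kappa\rank(\phi)$.
Now apply Lemma~\ref{lem:tail} with $p=1/m$ and $t=\kappa\rank(\phi)$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The closest precedent that we know for Lemma~\ref{lem:tail} is the bicriterion concentration inequality of Alon, Gravin, Pollner, Rubinstein, Wang, Weinberg and Zhang \cite[Theorem~3]{AGPRWWZ}, proved by the entropy method for use in prophet inequalities.
In our notation it gives, for monotone $1$-Lipschitz~$f$, $q\in[0,1]$, $s\in(0,1]$ and $u>0$,
\[
\Pr_{I\sim X_{e^{-s}q}}\big[f(I)\geq\Exp_{J\sim X_q}f(J)+u\big]\leq e^{-su}.
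\]
Applied to $I\mapsto-f(X\setminus I)$ with $s=\sigma/2$, it bounds $\Pr_{I\sim X_\sigma}[f(I)\leq\mu-u]$ by~$e^{-\sigma u/2}$ in the setting of Lemma~\ref{lem:tail}, which gives~$e^{-u}$.
So it was already known that a change of density yields dimension-free exponential tails, and their inequality could replace ours at the cost of a factor of order~$\sigma$ in the exponent.
What Lemma~\ref{lem:tail} adds is the short proof and the better rate.
Raising the density to gain probability is also the idea behind the boosting lemma of~\cite{BC}.
Bounding an exponential moment one coordinate at a time is a classical method, used for instance by Maurey~\cite{Maurey} and Talagrand~\cite{Talagrand}; for $f(I)=|I|$ our computation is the usual proof of the Chernoff bound.

The coloring step has precedents too.
Averaging a sub-additive set function over a random partition is a standard device, found in work of Feige~\cite{Feige} and, for a single axis, in the proof of \cite[Lemma~2.5]{BC}.
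Identity~\eqref{eq:signed} is a form of polarization, and its analogue for two colors appears in the proof of \cite[Lemma~3.3]{BC}.
Using~$dm$ colors from the start is what removes the induction on the degree, the case distinction and the change of coefficient ring from that proof.

\medskip
Another route to random restrictions goes through \emph{linear cores}.
These are subtensors whose sides have length $O(\rank(T))$ and whose rank is $\Omega(\rank(T))$.
By \cite[Theorem~4.2]{BC}, a natural rank function that always admits such cores satisfies a Random Restriction Theorem.
Karam~\cite{Karam} conjectured that they exist for a family of ranks defined by decompositions.
Methawisal~\cite{Methawisal} has proved this for slice rank, and for partition rank over perfect fields.
Section~4 of the same paper treats random restrictions for slice rank directly, using self-bounding relaxations of that rank, and obtains a better dependence on~$d$ than Theorem~\ref{thm:tensor} gives in this case.
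Linear cores do not exist for all natural rank functions, however.
For $d\geq2$ the square root of slice rank is natural and unbounded, yet it is at most~$\sqrt{\ell}$ on every box with sides of length~$\ell$.

\medskip
Finally, the power~$\sigma^d$ is optimal in both theorems.
For tensors this was observed in~\cite{BC} by considering diagonal tensors, and the example adapts to polynomials.
Let $\rank(\phi)$ be the least number of variables that must be set to zero to make~$\phi$ constant, which is a natural rank function.
A sum of~$r$ multilinear monomials of degree~$d$ in disjoint sets of variables has rank~$r$, and the rank of its random restriction is binomial with parameters~$r$ and~$\sigma^d$.
Letting $r\to\infty$ shows that no $\kappa>\sigma^d$ is admissible.
We have not tried to optimize the numbers~$3$ and~$17$, and we do not know their best values.
In particular, it would be interesting to know whether the signs in~\eqref{eq:signed} make the optimal~$\kappa$ for polynomial maps smaller than that for tensors by a factor exponential in~$d$.

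\end{document}
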